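\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
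\setlist[enumerate]{label=(\roman*),leftmargin=2.8em}

\title[One or two intersections of Clifford tori]{One or two degenerate intersections\\ of Clifford tori in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the least number of points in which a product of Clifford tori meets a Hamiltonian image, in any product of complex projective spaces with any areas. The number is one or two, according to an explicit arithmetic condition. It is two for $\CP^n$ and for the monotone $(S^2)^n$, for every $n$. It is also two for the monotone fibre of every monotone toric manifold of complex dimension at least three that satisfies Ewald's conjecture.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $L$ be a closed connected Lagrangian submanifold of a closed symplectic manifold $(M^{2n},\omega)$. The degenerate Lagrangian Arnol'd problem concerns the number
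\[
 \nu(L)=\min_{\phi\in\Ham(M,\omega)}\#\bigl(L\cap\phi(L)\bigr),
\]
where no transversality is assumed. If $\omega$ vanishes on $\pi_2(M,L)$, then $\nu(L)$ is at least the mod $2$ cup-length of $L$ \cite{FloerCup,Hofer}. Givental showed that $\nu(\RP^n)=n+1$ in $\CP^n$ \cite{Givental}. For a real Lagrangian, that is, the fixed set of an anti-symplectic involution, transverse intersections number at least the total mod $2$ Betti number \cite[Theorem~A]{BSWX}. In particular, real Lagrangians have $\nu(L)\ge1$.

Cup-length bounds are now known to fail in general. For fixed points, counterexamples were found on $S^2\times S^2$ \cite{Jiao}, on the quadric threefold \cite{OpenAI} and on further flag varieties \cite{BK}. Jiao and Yuan \cite{JY} proved that, in real dimension at least six, the least number of fixed points is one or two whenever some sphere has Chern number zero and sufficiently small positive area. Applied to the diagonal, this gives real Lagrangians with $\nu=1$, though never monotone ones. For Clifford tori, Gong proved $\nu\ge2$ in every $\CP^n$ \cite[Theorem~2]{GongLS}. He then showed that $\nu=2$ in $\CP^2$ and in the equal-area product $S^2\times S^2$ \cite{Gong}. His construction is specific to these two manifolds.

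We first compute $\nu$ in all dimensions and for all areas. Let
\begin{equation}\label{eq:product}
 M=\CP^{n_1}\times\dots\times\CP^{n_r},\qquad n=n_1+\dots+n_r,
\end{equation}
where the $i$th factor carries the Fubini--Study form for which a line has area $(n_i+1)A_i$. Put $A=\min_iA_i$, and let $\mathcal D\subset\R$ be the subgroup generated by the numbers $A_i/A-1$.

\begin{theorem}\label{thm:main}
Let $L$ be the product of the Clifford tori in \eqref{eq:product}. If $\mathcal D$ contains a number $\delta\notin\Z$ with
\[
 0<\delta<\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,
\]
then $\nu(L)=1$. In all other cases $\nu(L)=2$.
\end{theorem}

Every other toric fibre of \eqref{eq:product} is displaced by a permutation of coordinates, so the theorem gives $\nu$ for all toric fibres of these manifolds. Two special cases are the following.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item For every $n\ge1$, the Clifford tori in $\CP^n$ and in the equal-area product $(S^2)^n$ have $\nu=2$.
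\item Let $L$ be the product of the equators of $n\ge2$ spheres of areas $1,\dots,1,\lambda$, with $\lambda\ge1$. Then $\nu(L)=1$ if $\lambda\notin\Z$ and $\lambda<\lfloor(n+1)/2\rfloor$, and $\nu(L)=2$ otherwise.
\end{enumerate}
\end{corollary}

For comparison, these tori have cup-length $n+1$ and total Betti number $2^n$. The torus in (ii) is real. Already for three spheres of areas $2,2,3$, it meets a Hamiltonian image in a single point.

The second main result concerns a general monotone toric manifold. We write its moment polytope as
\begin{equation}\label{eq:polytope}
 \Delta=\{p\in\R^n:\langle p,v_j\rangle\ge-1\text{ for all }j\},
\end{equation}
where the $v_j$ are the primitive inward normals of the facets. The monotone fibre is the fibre over $0$.

\begin{theorem}\label{thm:toric}
Let $n\ge3$, and suppose that the lattice points of $\Delta\cap(-\Delta)$ span $\R^n$. Then the monotone fibre $L$ has $\nu(L)=2$.
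\end{theorem}

Ewald's conjecture \cite{Ewald} predicts that these lattice points always contain a basis of $\Z^n$. It is known for $n\le7$ \cite{Obro}, for deeply monotone polytopes \cite{CPS}, and for duals of unimodular smooth Fano polytopes \cite{Tu}, and it passes to products. We prove $\nu(L)\ge2$ for every monotone toric fibre. We have not been able to remove the hypothesis from the upper bound, and we do not treat the three monotone toric blow-ups of $\CP^2$.

For $n\ge3$, both upper bounds come from a merging theorem for arbitrary Lagrangians. Whitney discs and their indices are recalled in Section~\ref{sec:coordinates}; they need not be embedded.

\begin{theorem}\label{thm:merge}
Let $n\ge3$, and let $L_0,L_1\subset M^{2n}$ be closed Lagrangians with finite intersection. Let $x_1,\dots,x_k$, $k\ge2$, be distinct transverse intersection points, and let $d_1,\dots,d_k\in\{1,\dots,n-1\}$. Suppose that for each $i<k$ there is a Whitney disc from $x_i$ to $x_{i+1}$ of area zero and index $d_{i+1}-d_i$. Then there is $\psi\in\Ham(M,\omega)$ such that
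\[
 L_0\cap\psi(L_1)=\bigl((L_0\cap L_1)\setminus\{x_1,\dots,x_k\}\bigr)\sqcup\{x\}
\]
for a single point $x$, at which $L_0$ and $\psi(L_1)$ are tangent to infinite order. The generating Hamiltonian vanishes near the other points of $L_0\cap L_1$.
\end{theorem}

We record two further applications. Let $\mu$ be the Maslov class, let $N_L\ge0$ generate $\mu(\pi_2(M,L))$, and put
\[
 \Gamma_L=\{(\omega(u),\mu(u)):u\in\pi_2(M,L)\}\subset\R\times\Z .
\]

\begin{theorem}\label{thm:further}
Let $n\ge3$.
\begin{enumerate}
\item If the form on \eqref{eq:product} is monotone, then
\[
 \nu(\RP^{n_1}\times\dots\times\RP^{n_r})=\gcd(n_1+1,\dots,n_r+1).
\]
In particular, the monotone real Lagrangian $\RP^1\times\RP^2$ has $\nu=1$.
\item Let $L$ be any closed connected Lagrangian for which $\{\rho:(\rho,0)\in\Gamma_L\}$ is dense in $\R$. Then $\nu(L)\le2$. If moreover $0<N_L<n$, then $\nu(L)\le1$.
\end{enumerate}
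\end{theorem}

Part (ii) is a Lagrangian counterpart of \cite[Theorem~1.1]{JY}.

\subsection*{Idea of the proof}

Each intersection point has an action and an index, defined modulo $\Gamma_L$. Theorem~\ref{thm:merge} merges points with equal actions whose indices lie among $n-1$ consecutive integers. Its proof is a Whitney trick. We move $L_1$, in the complement of $L_0$, onto an explicit graph along an arc through the given points. We then contract their critical points to one by an explicit formula. Merging critical points on a common level goes back to Takens \cite{Takens}, and it is the local move in \cite{Jiao,Gong}. The closest earlier statement is \cite[Propositions~2.6 and~2.8]{JY}, which merges fixed points along discs of area zero. A related strategy of Abouzaid and Shelukhin is reported in \cite{BK}.

When $\Gamma_L$ is discrete, the actions cannot be aligned by a small perturbation, and we need two global constructions. For Theorem~\ref{thm:toric} we compose $n$ flows, each supported near a symmetric segment of $\Delta$. These segments play the role of the probes of \cite{McDuff,ABM}. Linear independence forces every intersection point to be fixed by all $n$ flows. For Theorem~\ref{thm:main} we use the circle action on $\CP^m$ that is diagonal in the Fourier basis. It has no nonconstant chord on the Clifford torus of length less than the area of a Maslov index two disc. Functions of its Hamiltonian then produce any action gaps below that area.

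For the lower bound we use Oh's formula for the square of the Floer differential \cite{Oh}, viewed as a matrix factorization as in \cite{CHL}. The local homology of a lone intersection point must lie in degrees $1,\dots,n-1$. This is the interval that appears in Theorem~\ref{thm:merge}, which is why the two bounds agree.

\section{Canonical coordinates and Whitney discs}\label{sec:coordinates}

Our convention is $\iota_{X_H}\omega=dH$, and $\varphi_H^\tau$ denotes the flow. In canonical coordinates $\omega=\sum dq_i\wedge dp_i$, so $-h(q)$ generates the shear $(q,p)\mapsto(q,p+\tau\,dh)$. The graph of $dF$ meets the zero section at the critical points of $F$, transversely at the nondegenerate ones.

\begin{lemma}\label{lem:shear}
Let $\mathcal N$ be an open subset of a canonical chart, inside which $L_1$ coincides with the graph of $dF$. Let $h(q)$ be compactly supported, and suppose that $(q,dF+\tau\,dh)\in\mathcal N$ for $q\in\supp h$ and $0\le\tau\le1$. Then a Hamiltonian supported in $\mathcal N$ replaces $F$ by $F+h$ and fixes the rest of $L_1$.
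\end{lemma}
\begin{proof}
Use $-\chi h$, where $\chi\in C_c^\infty(\mathcal N)$ equals one near the compact set of points $(q,dF+\tau\,dh)$ just described. The points of $L_1$ over $\supp h$ follow the shear, and the vector field vanishes at all other points of $L_1$.
\end{proof}

Let $x,y$ be transverse points of $L_0\cap L_1$. A \emph{Whitney disc} from $x$ to $y$ is a smooth map $u:[0,1]^2\to M$ with
\[
 u(s,0)\in L_0,\qquad u(s,1)\in L_1,\qquad u(0,\tau)=x,\qquad u(1,\tau)=y .
\]
Its \emph{type} is the pair $(\omega(u),\mu(u))$ formed by its area and its Maslov--Viterbo index \cite{Viterbo}. We use the following standard properties.
\begin{enumerate}[label=(W\arabic*)]
\item The type is homotopy invariant and additive under concatenation. Attaching discs with boundary on $L_0$ changes it by an arbitrary element of $\Gamma_{L_0}$.
\item If $L_0$ is the zero section and $L_1$ is the graph of $df$, then the fibrewise segments over a path from $x$ to $y$ form a Whitney disc of type $(f(y)-f(x),\ind y-\ind x)$.
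\item Let $L_1$ move by the flow of $-K_\lambda$. Suppose that $x$ and $y$ are fixed and remain transverse. Extending $u$ by the trace of its edge preserves its index and adds $\int(K_\lambda(y)-K_\lambda(x))\,d\lambda$ to its area.
\item Let $L_1$ and $L_1'$ agree near $x$ and $y$. Two Whitney discs of the same type, for $(L_0,L_1)$ and $(L_0,L_1')$, with the same edge on $L_0$, glue to a homotopy between their other edges. This homotopy has area zero, and the loop formed by $TL_1$ and $TL_1'$ along its boundary has Maslov index zero.
\end{enumerate}

\section{Hamiltonian images with prescribed actions}

\begin{definition}
The Lagrangian $L$ \emph{realizes} a sequence of reals $g_0,\dots,g_n$ if it has a transverse Hamiltonian image $L_1$ with the following property. The points $x\in L\cap L_1$ can be given degrees $|x|\in\{0,\dots,n\}$ so that any two of them, $x$ and $y$, are joined by a Whitney disc of type $(g_{|y|}-g_{|x|},\,|y|-|x|)$.
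\end{definition}

\subsection*{The monotone toric fibre}

We use the torus $\R^n/\Z^n$. The open orbit is then $(\R^n/\Z^n)\times\operatorname{int}\Delta$ with its canonical form, and with the normalization \eqref{eq:polytope} the monotone fibre has $\Gamma_L=\Z(1,2)$.

\begin{proposition}\label{prop:toric}
If the lattice points of $\Delta\cap(-\Delta)$ span $\R^n$, then the monotone fibre $L$ realizes $g_j=j/2$.
\end{proposition}
\begin{proof}
Choose linearly independent $m_1,\dots,m_n\in\Z^n$ with $\pm m_i\in\Delta$. Write $p=\sum p_im_i$, and let $\vartheta_i=\langle m_i,\theta\rangle\in\R/\Z$, where $\theta$ is the angle variable. Then $\omega=\sum d\vartheta_i\wedge dp_i$. Put
\[
 g(\vartheta)=\tfrac14(1-\cos2\pi\vartheta),\qquad f=\sum_ig(\vartheta_i).
\]
The function $f$ is Morse on $L$, and each critical value is half the index.

Let $\chi\in C_c^\infty(-1,1)$ equal one on $[-0.9,0.9]$, and let $k=\chi(p)g(\vartheta)$ on the cylinder. Since $|g'|/2\le\pi/4<0.9$, the maps $\varphi_k^{\mp\lambda/2}$, $0<\lambda\le1$, carry the circle $\{p=0\}$ to the graphs of $\pm\lambda g'/2$. These graphs meet only where $g'=0$. Hence
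\begin{equation}\label{eq:return}
 \varphi_k^{-\lambda}(\vartheta,0)\in\{p=0\}\quad\Longrightarrow\quad g'(\vartheta)=0 .
\end{equation}

Let $\zeta_i$ be a bump function of the variables $p_l$, $l\ne i$, equal to one near zero. If its support is small, then $K_i=\zeta_i\,\chi(p_i)g(\vartheta_i)$ has compact support in the open orbit, because $sm_i\in\operatorname{int}\Delta$ for $|s|<1$. The flow of $K_i$ preserves every $p_l$ with $l\ne i$. Where these all vanish, it is the flow of $k$ in the variables $(\vartheta_i,p_i)$. Set
\[
 U_\lambda=\varphi_{K_n}^{-\lambda}\circ\dots\circ\varphi_{K_1}^{-\lambda},\qquad 0<\lambda\le1 .
\]

Suppose that $x\in L$ and $U_\lambda(x)\in L$. Only the first map can change $p_1$, so $p_1=0$ after that map. By \eqref{eq:return}, $g'(\vartheta_1(x))=0$, and the first map fixes $x$. Repeating the argument, we find that $x$ is a critical point of $f$, fixed by all $n$ flows. Near such a point $U_\lambda$ is the shear by $\lambda\,df$. Thus $L\cap U_\lambda(L)$ is the critical set of $f$ and is transverse, for every $\lambda\in(0,1]$.

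For small $\lambda$, the torus $U_\lambda(L)$ is the graph of $\lambda\,df$. The isotopy $U_\lambda$ is generated by a Hamiltonian that equals $-f$ near the critical points. The claim follows from (W2) and (W3), with $|x|=\ind x$.
\end{proof}

\subsection*{Autonomous Hamiltonians without short chords}

To obtain a single point we need unequal gaps $g_{j+1}-g_j$. Recall that a Morse function is self-indexing if its value at each critical point equals the index.

\begin{definition}\label{def:range}
The Lagrangian $L$ has \emph{range} $T>0$ if for each $\eta\in(0,\frac12)$ there is $H\in C^\infty(M)$ such that
\begin{enumerate}
\item $H|_L$ is a self-indexing Morse function whose critical points are critical points of $H$;
\item if $x\in L$ and $\varphi_H^\tau(x)\in L$ for some $0<\tau<T$, then $\dist(H(x),\Z)<\eta$.
\end{enumerate}
\end{definition}

Every $L$ has some positive range: extend a self-indexing Morse function so that it is constant on the fibres of a Weinstein neighborhood. If two Lagrangians have range $T$, then so does their product: add the two Hamiltonians chosen for $\eta/2$.

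\begin{proposition}\label{prop:range}
If $L$ has range $T$, then it realizes every sequence with $0<g_{j+1}-g_j<T$ for all $j$.
\end{proposition}
\begin{proof}
Choose $\eta$ with $g_{j+1}-g_j<(1-2\eta)T$ for all $j$, and take $H$ as in Definition~\ref{def:range}. For small $\tau>0$, the Lagrangian $\varphi_H^{-\tau}(L)$ is the graph of $dh_\tau$, where $h_\tau$ solves the Hamilton--Jacobi equation and $h_\tau/\tau\to H|_L$ in $C^2$. The critical points of $H|_L$ are fixed by the flow. They are therefore exactly the critical points of $h_\tau$, with the same indices, and $h_\tau=\tau H$ at each of them.

Fix such a $\tau<T$ with $2\eta\tau<\min_j(g_{j+1}-g_j)$. There is a smooth $G:\R\to\R$ with $0<G'<T$ such that
\[
 G(j)=g_j,\qquad G'=\tau\ \text{ on }[j-\eta,j+\eta],\qquad j=0,\dots,n .
\]
Put $G_\lambda(\xi)=(1-\lambda)\tau\xi+\lambda G(\xi)$ and $L^\lambda=\varphi^{-1}_{G_\lambda(H)}(L)$ for $0\le\lambda\le1$. If $x\in L\cap L^\lambda$, then the flow of $H$ returns $x$ to $L$ at time $G_\lambda'(H(x))\in(0,T)$. By (ii), this time equals $\tau$, so $x$ is a critical point of $H|_L$. Near these points $L^\lambda$ does not depend on $\lambda$, and the intersection stays transverse.

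The family $L^\lambda$ is generated by $\tau H-G(H)$. By (W2) and (W3), any two points $x,y\in L\cap L^1$ are joined by a Whitney disc of type $\bigl(G(H(y))-G(H(x)),\ind y-\ind x\bigr)$.
\end{proof}

\begin{proposition}\label{prop:fourier}
If a line in $\CP^m$ has area $(m+1)A$, then the Clifford torus $L\subset\CP^m$ has range $A$.
\end{proposition}
\begin{proof}
Put $N=m+1$ and $\phi_k=2\pi k/N$. Identify $\C^N$ with the space of polynomials $P(z)=\sum_{j=0}^mc_jz^j$ through the coordinates $z_k=N^{-1/2}P(e^{i\phi_k})$, $0\le k\le m$. The norm is $\|P\|^2=\sum|c_j|^2$. Define
\[
 H([P])=\frac{\sum_jj|c_j|^2}{\|P\|^2},\qquad
 R_P(\phi)=\frac{|P(e^{i\phi})|^2}{\|P\|^2},\qquad
 P^*(z)=z^m\overline{P(1/\bar z)} .
\]
The toric moment coordinates are proportional to the values $R_P(\phi_k)$, and $L$ is the set where all these values equal one. The function $R_P$ is a trigonometric polynomial of degree at most $m$. We will repeatedly use that such a polynomial vanishes identically if it has $2N$ zeros, counted with multiplicity.

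\step{1}{Exclude short chords}
The Hamiltonian $H$ generates a circle action of period $NA$, which translates the function $R_P$ at speed $2\pi/(NA)$. Suppose that $[P]$ and $\varphi_H^\tau[P]$ lie in $L$, with $0<\tau<A$. Then $R_P-1$ vanishes at the $N$ nodes $\phi_k$ and at $N$ further points. Hence $R_P\equiv1$, that is, $PP^*=\|P\|^2z^m$, and $P$ is a monomial.

The derivative of $H$ with respect to $\arg z_k$ is a fixed nonzero multiple of $R_P'(\phi_k)$. So the critical points of $H$ on any toric fibre are given by $R_P'(\phi_k)=0$ for all $k$. On $L$ this again forces $R_P\equiv1$. Thus $h_0=H|_L$ has exactly the $m+1$ critical points $[z^j]$, with values $j=0,\dots,m$. They may be degenerate.

\step{2}{Approximate $h_0$ by a Morse function with at most $2^m$ critical points}
The function
\[
 R^\eps(\phi)=1+\eps(m\cos\phi+\cos m\phi)
\]
has mean one, and its derivative vanishes at every node. For small $\eps>0$, let $L_\eps$ be the toric fibre on which $R_P(\phi_k)=R^\eps(\phi_k)$ for all $k$. Identify it with $L$ by the angle coordinates. Then $h_\eps=H|_{L_\eps}$ tends to $h_0$ in $C^\infty$.

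At a critical point of $h_\eps$, the difference $R_P-R^\eps$ has $N$ double zeros and so vanishes. With $\|P\|=1$ this means
\[
 PP^*=z^m\bigl(1+\tfrac\eps2S(z)\bigr),\qquad S(z)=z^m+z^{-m}+m(z+z^{-1}).
\]
Since $S$ has finitely many critical values, the right side has $2m$ simple nonzero roots for small $\eps$. None lies on the unit circle, so they form $m$ pairs $\{\alpha,1/\bar\alpha\}$. The polynomial $P$ has exactly one root in each pair. Hence there are at most $2^m$ critical points, and at each of them $P$ has degree $m$ and is prime to $P^*$.

Let $\dot P$ be a norm-preserving variation that represents a null vector of the Hessian. The induced variation of $R_P$ has a double zero at each node, so it vanishes. This gives $\dot PP^*+P\dot P^*=0$. Then $P$ divides $\dot P$, and $\dot P$ represents the zero tangent vector. So $h_\eps$ is Morse.

\step{3}{Determine the indices}
Fix $\eta\in(0,\frac12)$ and put $Z_j=\{|h_0-j|\le\eta/2\}\subset L$. Let $h_1=h_0+\chi(h_\eps-h_0)$, where $\chi$ equals one near the points $[z^j]$ and is supported in the interior of $\bigcup Z_j$. For small $\eps$, the function $h_1$ has the same critical points as $h_\eps$, and $Z_j=\{|h_1-j|\le\eta/2\}$. Since $L$ has total Betti number $2^m$, the function $h_1$ is perfect. Thus the restriction map from $H^*(L;\R)$ to the cohomology of
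\[
 Y_j=\{h_1\le j+\tfrac12\}=\{h_0\le j+\tfrac12\}
\]
is onto, and the Betti numbers of $Y_j$ count the critical points of $h_1$ in $Y_j$ by index.

The set $Y_j$ contains only $j+1$ critical points of $h_0$. By the Lusternik--Schnirelmann theorem, every product of $j+1$ classes of degree one on $L$ restricts to zero on $Y_j$. As $H^*(L;\R)$ is generated in degree one, the critical points of $h_1$ in $Z_j$ have index at most $j$. The same argument for $m-h_0$ and $m-h_1$ shows that their index is at least $j$.

\step{4}{Adjust the Hamiltonian}
Critical points of equal index can be moved to a common level \cite[\S4]{Milnor}. Doing this inside each $Z_j$, we obtain a self-indexing Morse function $h$ that equals $h_0$ outside $\bigcup Z_j$ and satisfies $|h-j|\le\eta/2$ on $Z_j$. Let $\pi$ be a tubular projection onto $L$. Choose cutoffs $\chi_j:M\to[0,1]$, equal to one near $Z_j$ and supported where $|H-j|<\eta$ and $|h\circ\pi-j|<\eta$. Put
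\[
 H'=H+\sum_j\chi_j\,(h\circ\pi-H).
\]
Then $H'|_L=h$, and (i) of Definition~\ref{def:range} holds. On $\supp\chi_j$ we have $|H'-j|<\eta$. So an orbit of $H'$ with $\dist(H',\Z)\ge\eta$ is an orbit of $H$ that does not pass through a monomial, and Step~1 gives (ii).
\end{proof}

\section{A relative modification of the potentials}

Let $n\ge2$, and write $q=(s,t,y)\in\R\times\R\times\R^{n-2}$. A \emph{model potential} is a function
\begin{equation}\label{eq:model}
 F(s,t,y)=t\,a(s)+Q_s(y)
\end{equation}
defined near a segment $I=[s_1,s_k]\times\{0\}$, with the following properties. The zeros of $a$ are $s_1<\dots<s_k$, and they are simple. The $Q_s$ form a smooth family of quadratic forms, nondegenerate at each $s_i$ and independent of $s$ near $s_1$ and near $s_k$.

The critical equations give successively $a(s)=0$, $y=0$ and $t=0$. So the critical points of $F$ are the points $(s_i,0,0)$. They are nondegenerate, with value $0$ and index $1+\ind Q_{s_i}$. Every index from $1$ to $n-1$ can occur. We associate with $F$ the two-dimensional set
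\[
 \Sigma_F=\{(q,\tau\,dF(q)):q\in I,\ 0\le\tau\le1\}\subset T^*\R^n .
\]

\begin{lemma}\label{lem:collapse}
For every neighborhood $\mathcal N$ of $\Sigma_F$ there is a compactly supported function $h$ such that
\begin{enumerate}
\item $F+h$ has exactly one critical point, and all its derivatives vanish there;
\item $(q,dF+\tau\,dh)\in\mathcal N$ for $q\in\supp h$ and $0\le\tau\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{1}{Normalize the ends}
Prolong $I$ slightly, so that the prolonged set $\Sigma_F$ still lies in $\mathcal N$. Multiplying $t$ by a positive function of $s$ makes $a=\pm1$ near the new ends. After reparametrizing $s$, we may assume that the prolonged segment is $[-2,2]\times\{0\}$, that all $s_i$ lie in $(-1,1)$, and that $F$ is independent of $s$ on $s\ge1$ and on $s\le-1$. Then \eqref{eq:model} defines $F$ on all of $\R^n$, with no new critical points.

Put $r=(t^2+|y|^2)^{1/2}$ and $\varrho=(s^2+r^2)^{1/2}$. Below, $C$ denotes constants independent of the parameters $\eps$ and $\delta$. For $r\le1$,
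\begin{equation}\label{eq:bounds}
 |F|+|dF-a(s)\,dt|\le Cr .
\end{equation}

\step{2}{Define the new potential}
Fix three smooth functions with values in $[0,1]$:
\begin{itemize}
\item an even function $\chi$, supported in $(-2,2)$, equal to one on $[-1,1]$ and nonincreasing in $|s|$;
\item a nondecreasing function $w_0$ on $[0,\infty)$, equal to $r$ near $0$ and to one on $[1,\infty)$;
\item a nondecreasing function $\beta_0$ on $[0,\infty)$, vanishing to infinite order at $0$, positive elsewhere, and equal to one on $[1,\infty)$.
\end{itemize}
Given $\eps\in(0,1)$, choose $\delta\in(0,\eps)$ and a nonincreasing function $\kappa$, equal to one on $[0,\delta]$ and to zero on $[\eps,\infty)$, with $r|\kappa'(r)|\le\eps$. A cutoff in the variable $\log r$ does this when $\delta$ is small. Put
\[
 w(r)=w_0(r/\delta),\qquad b=1-(1-\eps)\chi(s)\kappa(r),\qquad B=b\,\beta_0(\varrho/\delta),
\]
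and define, for $r>0$,
\[
 \widehat F(s,t,y)=F\bigl(s/w(r),t,y\bigr),\qquad \widetilde F=B\widehat F .
\]
Outside the set $D=\{|s|\le1,\ r\le\delta\}$ we have $\widehat F=F$ and $B=b$. Hence $h=\widetilde F-F$ is supported in $\{|s|\le2,\ r\le\eps\}$.

Near a point $(s,0,0)$ with $s\ne0$ we have $|s/w|\ge1$, so $\widehat F=F(\pm1,t,y)$. Thus $\widetilde F$ extends smoothly to this point, and $\partial_t\widetilde F=B\,a(\pm1)\ne0$ there. Near the origin, $\widehat F$ is a polynomial on each half of $\{|s|\ge w\}$, while on $\{|s|<w\}$ the quantities $r$ and $\varrho$ are comparable. So each derivative of $\widehat F$ grows at most like a power of $1/\varrho$. Since $B$ is flat at the origin, $\widetilde F$ extends to a smooth function that is flat there.

\step{3}{Exclude other critical points}
On $r>0$ use the coordinates $(\sigma,t,y)$, where $\sigma=s/w(r)$. In these coordinates let
\[
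 E=t\,\partial_t+\tfrac12\,y\cdot\partial_y .
\]
Then $E\widehat F=\widehat F$. Both $r$ and $|s|=|\sigma|w(r)$ are nondecreasing along $E$, and $B$ is nondecreasing in each of them. Hence $EB\ge0$, and
\[
 E\widetilde F=(B+EB)\widehat F,\qquad B+EB>0 .
\]
At a critical point of $\widetilde F$ with $r>0$ we would have $\widehat F=0$, and therefore $B\,d\widehat F=d\widetilde F=0$. But $F(\sigma,t,y)$ has no critical point with $r>0$. This proves (i).

\step{4}{Control the differential}
On $D$ we have $b=\eps$, $w\ge r/(C\delta)$ and $0\le w'\le C/\delta$. Also $|\partial_\sigma F|\le Cr$, and $\partial_\sigma F=0$ for $|\sigma|\ge1$. From $d\sigma=(ds-\sigma w'\,dr)/w$ we obtain $|\partial_\sigma F\,d\sigma|\le C$, hence $|d\widehat F|\le C$. Moreover $|\widehat F|\,|d(\beta_0(\varrho/\delta))|\le Cr/\delta\le C$. Thus $|d\widetilde F|\le C\eps$ on $D$.

On the rest of $\{|s|\le2,\ r\le\eps\}$ we have $d\widetilde F=b\,dF+F\,db$. By \eqref{eq:bounds} and the choice of $\kappa$,
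\[
 |d\widetilde F-b\,a(s)\,dt|\le Cr+Cr\bigl(|\chi'|+|\kappa'|\bigr)\le C\eps .
\]
So over $\{|s|\le2,\ r\le\eps\}$, both $dF$ and $d\widetilde F$ lie within $C\eps$ of the segment from $0$ to $a(s)\,dt$. The same holds for their convex combinations. For small $\eps$ this gives (ii).
\end{proof}

\section{Hamiltonian realization}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
We move $L_1$ several times and keep its name. Let $u_i$ be the given Whitney disc from $x_i$ to $x_{i+1}$.

\step{1}{Choose the model}
Since $n\ge3$, there is an embedded arc $I\subset L_0$ that passes through $x_1,\dots,x_k$ in this order, avoids the other intersection points, and is homotopic between $x_i$ and $x_{i+1}$ to the edge of $u_i$ on $L_0$. Choose tubular coordinates $(s,t,y)$ on $L_0$ along $I$, with $x_i=(s_i,0,0)$. Extend them to a canonical chart in which $L_0$ is the zero section.

Let $F$ be a model potential with index $d_i$ at $x_i$, and take $a$ so small that $\Sigma_F$ lies in the chart. Let $\Lambda$ be the graph of $dF$ near $I$, and let $c:[s_1,s_k]\to\Lambda$ be the lift of $I$. By (W2), the part of $\Sigma_F$ between $x_i$ and $x_{i+1}$ is a Whitney disc for $(L_0,\Lambda)$ of the same type as $u_i$.

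\step{2}{Make $L_1$ agree with $\Lambda$ near each $x_i$}
Both are transverse to $L_0$ at $x_i$. So they are locally given by $q=\nabla S(p)$ and $q=\nabla\widetilde S(p)$, with $S(0)=\widetilde S(0)=0$ and $\nabla S(0)=\nabla\widetilde S(0)$. Cut off the Hamiltonian $(\widetilde S-S)(p)$ near $x_i$. Its flow fixes $L_0$ pointwise and carries the germ of $L_1$ to that of $\Lambda$. The intersection set is unchanged, and by (W3) so are the types of the $u_i$.

The Hamiltonians in Steps 3 and 4 will be supported in $M\setminus L_0$. They cannot change $L_0\cap L_1$ either.

\step{3}{Move an arc of $L_1$ onto $c$}
This is the $h$-principle for arcs; compare \cite[Lemma~2.7]{JY}, where the same correction of the area is used. Choose an embedded arc $c_0:[s_1,s_k]\to L_1$ that agrees with $c$ near every $s_i$, meets $L_0$ only at the $x_i$, and is homotopic between $x_i$ and $x_{i+1}$ to the edge of $u_i$ on $L_1$. By (W4) there is a homotopy $c_\tau$ from $c_0$ to $c_1=c$ that has zero area and zero Maslov index over each interval $[s_i,s_{i+1}]$. We may take it stationary near each $s_i$ and near $\tau=0,1$. Since $n+2<2n$, general position makes every $c_\tau$ an embedded arc that meets $L_0$ only at the $x_i$.

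Let $\mathcal E_i(\tau)$ be the area swept by the $i$th segment up to time $\tau$. It vanishes near $\tau=0,1$. We arrange that it vanishes identically. Choose a point in the stationary part of the open segment. Take a small Darboux ball about it, disjoint from $L_0$, that meets each $c_\tau$ only in a fixed piece of the $q_1$-axis, with $q_1=s$. Let $\chi$ be a nonzero bump function on this piece, and let $\vartheta\in C_c^\infty(0,1)$ equal one on $\supp\mathcal E_i$. Replace the piece by the graph
\[
 q_2=\vartheta(\tau)\xi(s),\qquad
 p_2=\pm\frac{\mathcal E_i(\tau)\,\xi'(s)}{\int(\xi')^2},\qquad
 \xi(s)=N^{-1/2}\chi(s)\cos Ns .
\]
Both coordinates are $O(N^{-1/2})$, so the arcs remain embedded for large $N$. Since $\int p_2\,dq_2=\pm\mathcal E_i(\tau)$, one choice of sign cancels the swept area. The homotopy class of $c_\tau$ is unchanged.

Now the function $\int_{s_1}^s\omega(\partial_\tau c_\tau,\partial_sc_\tau)\,ds$ vanishes near every $s_i$. Extend it from the arc to a function $H_\tau$, smooth in $\tau$ and supported in $M\setminus L_0$, with $dH_\tau=\iota_{\partial_\tau c_\tau}\omega$ at all points of the arc. The flow of $H_\tau$ carries $c_0$ to $c_\tau$. After this move, $L_1$ contains $c$.

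\step{4}{Make $L_1$ agree with $\Lambda$ near $c$}
Take canonical coordinates $(s,p_s,z)$, $z\in\R^{2n-2}$, in which $c$ is the $s$-axis. Along $c$, the planes $TL_1$ and $T\Lambda$ contain $\partial_s$. So they are determined by two paths of Lagrangian planes in $\R^{2n-2}$, which agree near each $s_i$. On each segment these paths form a loop of Maslov index zero, by Step~3. They are therefore homotopic relative to neighborhoods of the $s_i$.

Lift the homotopy to a family $\Phi_\tau(s)\in\operatorname{Sp}(2n-2)$ that equals the identity for $\tau=0$ and for $s$ near each $s_i$. It is generated by a Hamiltonian $\frac12\langle B_\tau(s)z,z\rangle$, with $B_\tau(s)=0$ near each $s_i$. Cut off near $c$, this Hamiltonian fixes $c$ and makes $L_1$ tangent to $\Lambda$ along $c$.

In a Weinstein neighborhood of $\Lambda$, the germ of $L_1$ along $c$ is now the graph of $dh$, where $h$ and $dh$ vanish along $c$ and $h=0$ near each $x_i$. The Hamiltonian $h$, cut off near $c$, carries this germ to $\Lambda$.

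\step{5}{Remove the other sheets and merge the points}
The set $Z=(L_1\cap\Sigma_F)\setminus c$ is compact. It lies in the surface $\Sigma_F\setminus(I\cup c)$, because $L_1=\Lambda$ near $c$ and $L_1\cap I=\{x_1,\dots,x_k\}$. Hamiltonian vector fields supported near $Z$ span the tangent spaces at its points. By Sard's theorem and $n+2<2n$, a small Hamiltonian perturbation supported away from $L_0\cup c$ makes $Z$ empty.

Then $L_1$ coincides with $\Lambda$ inside a neighborhood $\mathcal N$ of $\Sigma_F$. We take its closure disjoint from the other intersection points. Lemmas~\ref{lem:collapse} and~\ref{lem:shear} give a Hamiltonian supported in $\mathcal N$ that replaces $x_1,\dots,x_k$ by a single point of infinite tangency.
\end{proof}

Call a subset of $\R\times\Z$ a \emph{window} if it has the form $\{c\}\times\{d+1,\dots,d+n-1\}$ with $c\in\R$ and $d\in\Z$.

\begin{corollary}\label{cor:count}
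Let $n\ge3$, and suppose that $L$ realizes $g_0,\dots,g_n$. If the points $(g_j,j)$ are covered by $\ell$ windows modulo $\Gamma_L$, then $\nu(L)\le\ell$.
\end{corollary}
\begin{proof}
Assign each intersection point $x$ to one window containing $(g_{|x|},|x|)$ modulo $\Gamma_L$. For the points of a given window, write $(g_{|x|},|x|)\equiv(c,d+d_x)$ with $1\le d_x\le n-1$. By (W1), any two of them are joined by a Whitney disc of type $(0,d_y-d_x)$. Theorem~\ref{thm:merge} merges them into one point. By (W3), the types of the discs belonging to the other windows do not change, so we may treat the windows one after another.
\end{proof}

\section{The obstruction to a single intersection}

In this section $M=M_1\times\dots\times M_r$ is a product of monotone toric manifolds, and $L$ is the product of their monotone fibres. Let $A_i$ be the area of a Maslov index two disc in the $i$th factor, and put $A=\min A_i$. The torus $L$ need not be monotone.

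\begin{proposition}\label{prop:lower}
We have $\nu(L)\ge1$. If $\nu(L)=1$, then
\begin{equation}\label{eq:condition}
 \text{there is }(\rho,\mu)\in\Gamma_L\text{ with }0<\rho<A\text{ and }|\mu-1|\le n-2 .
\end{equation}
\end{proposition}

The first assertion is well known, and the proof recovers it. We use three standard results, with complex coefficients and the standard spin structure.

\begin{enumerate}[label=(F\arabic*)]
\item For the toric complex structure $J$, nonconstant holomorphic discs on $L$ have Maslov index at least two, and nonconstant spheres have positive Chern number. The discs of index two are regular. Through each point of $L$ there is one for each facet, and its boundary class is the normal $v_j\in H_1(L;\Z)$ \cite{CO}.
\item A monotone toric fibre of dimension $m$, with a local system that is a critical point of $\sum_jz^{v_j}$, has Floer homology of rank $2^m$ \cite{CO}, \cite[\S3.3]{BC12}.
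\item Let the zero section and the graph of $df$ have an isolated intersection point in $T^*\R^n$. Its local Floer homology is the local Morse cohomology of $f$ \cite{FloerWitten,Pozniak}. This is concentrated in a single degree if the point is a local extremum, and in degrees $1,\dots,n-1$ otherwise \cite[\S3.1]{Ginzburg}.
\end{enumerate}
The function $\sum_jz^{v_j}$ of each factor is proper on the positive orthant, so it has a minimum there. These minima define a local system $z_0$ on $L$, to which (F2) applies factor by factor.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that $L\cap\phi(L)$ has at most one point. If there is a point, choose a Darboux ball $B$ about it in which $L$ is the zero section and $\phi(L)$ is the graph of $df$. Let $\tilde f$ be a small Morse perturbation of $f$, supported near the point, and let $L'$ be the corresponding Hamiltonian image. Let $C$ be the complex vector space spanned by $L\cap L'$ and graded by the Morse index $|\cdot|$ of $\tilde f$. If there is no point, take $L'=\phi(L)$ and $C=0$.

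\step{1}{Truncate the energy}
Fix a large $E>A$, to be specified in Step~4 in terms of $\phi$ alone. By (F1) and Gromov compactness, there is a neighborhood of $J$ in which all nonconstant spheres of area at most $2E$ have positive Chern number. We use generic domain-dependent structures from this neighborhood that equal $J$ along the boundary, transported by the Hamiltonian isotopy. Every bubble of area at most $2E$ then lowers the index by at least two. Apart from bounding the energy, this is the only role of monotonicity in Oh's construction \cite{Oh}. So the usual differential, continuation maps and homotopies are defined modulo energy greater than $E$.

\step{2}{Separate the local strips}
For a strip $u$ from $y$ to $y'$, put
\[
 \gamma(u)=\bigl(\omega(u)-\tilde f(y')+\tilde f(y),\ \mu(u)-|y'|+|y|\bigr).
\]
By (W2), this is the type of the annulus obtained by closing $u$ inside $B$. As $M$ is simply connected, both boundary circles bound discs, and so $\gamma(u)\in\Gamma_L$. We write $\gamma=(\omega(\gamma),\mu(\gamma))$.

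A strip contained in $B$ has $\gamma(u)=0$. A holomorphic strip that leaves $B$ crosses a shell on which $L$ and $L'$ stay a fixed distance apart. By the monotonicity lemma, its area has a positive lower bound that is independent of the perturbation. If the perturbation is small, then $\omega(\gamma(u))>0$ for every such strip.

Let $S=\C[H_1(L;\Z)]$, with monomials $z^v$. Let $R$ be the $S$-algebra spanned by $1$ and the symbols $T^\gamma$, for $\gamma\in\Gamma_L$ with $\omega(\gamma)>0$. Here $T^\gamma T^{\gamma'}=T^{\gamma+\gamma'}$, and $T^\gamma=0$ if $\omega(\gamma)>E$. Set $\deg T^\gamma=\mu(\gamma)$. The ideal $\mathfrak m$ generated by these symbols consists of nilpotent elements.

Give $L$ the tautological local system with values in $S$, and give $L'$ the local system $z_0$. Count the holomorphic strips of index one with their signs, their holonomies and the weights $T^{\gamma(u)}$. This defines an $R$-linear operator $\partial$ of degree one on $C\otimes R$. Modulo $\mathfrak m$ it is the local Floer differential $\partial_0$ on $C$. By Oh's formula \cite{Oh} and (F1),
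\begin{equation}\label{eq:square}
 \partial^2=\pm W\cdot\id,\qquad W=\sum_jT^{(A(j),2)}\bigl(z^{v_j}-z_0^{v_j}\bigr),
\end{equation}
where $A(j)$ is the area of the disc of the $j$th facet. The $v_j$ are distinct and nonzero, so the coefficient of $T^{(A,2)}$ in $W$ is a nonzero element of $S$.

\step{3}{Pass to the local homology}
Choose a graded splitting $C=V\oplus Y\oplus\partial_0Y$, where $\partial_0V=0$ and $\partial_0$ is injective on $Y$. Then $V$ is the local Floer homology. The map $(v,y_1,y_2)\mapsto v+y_1+\partial y_2$ is invertible modulo $\mathfrak m$, hence invertible. Thus
\[
 C\otimes R=(V\otimes R)\oplus K,\qquad K=(Y\otimes R)\oplus\partial(Y\otimes R).
\]
By \eqref{eq:square}, the graded submodule $K$ is invariant under $\partial$. On the quotient $V\otimes R$ we obtain an operator
\begin{equation}\label{eq:D}
 D=\sum_{\omega(\gamma)>0}D_\gamma T^\gamma,\qquad D^2=\pm W\cdot\id,
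\end{equation}
where $D_\gamma\in\operatorname{End}(V)\otimes S$ has degree $1-\mu(\gamma)$.

\step{4}{Show that $V\ne0$}
Specialize $z=z_0$ and $T^\gamma=t^{\omega(\gamma)}$, working modulo powers of $t$ greater than $E$. Then $W=0$, and $K$ becomes a contractible complex.

Let $C_*$ be the Floer complex of a fixed small product perturbation of $L$ with $2^n$ generators, formed with product almost complex structures. By (F2), the differential of each factor vanishes, and hence so does that of $C_*$. The continuation maps from $C_*$ to the specialized complex and back have composition homotopic to $t^c\id$. As in \cite{Chekanov}, the constant $c$ is controlled by the Hofer norms of the Hamiltonians and the oscillation of $\tilde f$. It can therefore be fixed before $E$, and we take $E>c$.

If $V=0$, this composition factors through a contractible complex. Then $t^c\id$ is null-homotopic on the complex $C_*$, whose differential is zero. So $t^c=0$, a contradiction. In particular, $L\cap\phi(L)$ is not empty.

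\step{5}{Compare degrees}
Since $V\ne0$, the coefficient of $T^{(A,2)}$ in $D^2$ is nonzero. By \eqref{eq:D}, there are $\gamma,\gamma'$ of positive area with $\gamma+\gamma'=(A,2)$ and $D_\gamma\ne0$. Thus $0<\omega(\gamma)<A$. The degree $1-\mu(\gamma)$ of $D_\gamma$ is odd, so $V$ is not concentrated in a single degree. By (F3), it lies in degrees $1,\dots,n-1$. Therefore $|\mu(\gamma)-1|\le n-2$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Proposition~\ref{prop:toric}, the fibre realizes $g_j=j/2$. Modulo $\Gamma_L=\Z(1,2)$, the point $(j/2,j)$ equals $(0,0)$ or $(\frac12,1)$. Corollary~\ref{cor:count} gives $\nu(L)\le2$. Condition \eqref{eq:condition} fails for every monotone toric fibre, so Proposition~\ref{prop:lower} gives $\nu(L)\ge2$.
\end{proof}

Theorem~\ref{thm:merge} does not apply in dimension four. For $S^2\times S^2$ we can instead find the sets $\Sigma_F$ directly.

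\begin{lemma}\label{lem:four}
For any areas of the two factors, the product of the equators in $S^2\times S^2$ has $\nu\le2$.
\end{lemma}
\begin{proof}
Let the first sphere have the smaller area $2A$. Take two perpendicular great circles $C_0,C_1$ on it, meeting at $x,y$, and two adjacent lunes $D_1,D_2$ between them. Each has area $A/2$. On the second sphere take great circles $C_0',C_1'$, meeting at $x',y'$, that bound two opposite lunes $D_1',D_2'$ of area $A/2$. The tori $L_0=C_0\times C_0'$ and $L_1=C_1\times C_1'$ are Hamiltonian images of the product of the equators, and they meet in four points.

Near each lune, use cylindrical coordinates about the great circle that bisects it, followed by a shear. In the resulting canonical chart, the circle with subscript $0$ is the axis. The other circle is the graph of the differential of a function that is monotone between the two corners, has nondegenerate critical points at them, and has oscillation $A/2$. The minimum lies at different corners for adjacent lunes, and at the same corner for opposite lunes. We may assume that it lies at $x,y,x',x'$ for $D_1,D_2,D_1',D_2'$ respectively.

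Two such functions on intervals differ by a constant and a reparametrization. Hence, near $D_i\times D_i'$, we may choose coordinates in which $L_0$ is the zero section and $L_1$ is the graph of $df$, where
\[
 f=g(s+t)-g(s-t)=F+O(t^3),\qquad F=2t\,g'(s).
\]
Here $F$ is a model potential. Its set $\Sigma_F=:\Sigma_i$ lies in $D_i\times D_i'$, and its second projection meets $\{x',y'\}$ only at the two corners. The corners of $\Sigma_1$ are $(x,y')$ and $(y,x')$, and those of $\Sigma_2$ are $(y,y')$ and $(x,x')$. Since $D_1'\cap D_2'=\{x',y'\}$, the sets $\Sigma_1$ and $\Sigma_2$ are disjoint.

Cutting off the term $O(t^3)$ at scale $|t|\le\eps$ changes $f$ by $O(\eps)$ in $C^2$. For small $\eps$ this makes $f=F$ near the segment without changing the critical points. Lemma~\ref{lem:shear} realizes the change near $\Sigma_i$. Now apply Lemmas~\ref{lem:collapse} and~\ref{lem:shear} in disjoint neighborhoods of $\Sigma_1$ and $\Sigma_2$.
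\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma_L$ is generated by the pairs $(A_i,2)$, so
\[
 \Gamma_L=\{(A(k+\delta),2k):k\in\Z,\ \delta\in\mathcal D\}.
\]
The inequalities in \eqref{eq:condition} are invariant under $(\rho,\mu)\mapsto(A-\rho,2-\mu)$, so it suffices to consider $k\le0$. They then read $-k<\delta<1-k$ and $1-k\le(n-1)/2$. Thus \eqref{eq:condition} is equivalent to the condition in the theorem, and Proposition~\ref{prop:lower} gives both lower bounds.

For $n\le2$ the condition never holds, and we need $\nu(L)\le2$. For $S^2$ use a rotation. For $S^2\times S^2$ use Lemma~\ref{lem:four}. For $\CP^2$, a Hamiltonian image with exactly two intersection points is constructed in \cite[Theorem~1.2]{Gong}.

Let $n\ge3$. By Proposition~\ref{prop:fourier}, the product $L$ has range $A$. By Proposition~\ref{prop:range}, for every $\rho\in(0,A)$ it realizes
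\[
 g_{2i}=iA,\qquad g_{2i+1}=iA+\rho .
\]
Modulo $(A,2)$, each point $(g_j,j)$ equals $(0,0)$ or $(\rho,1)$. Corollary~\ref{cor:count} gives $\nu(L)\le2$. If \eqref{eq:condition} holds, take $\rho$ from it. Then $(\rho,1)\equiv(0,1-\mu)$ modulo $\Gamma_L$. Since $|1-\mu|\le n-2$, the points $(0,0)$ and $(0,1-\mu)$ lie in one window, and $\nu(L)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
(i) Scale the form so that a line in $\CP^{n_i}$ has area $2(n_i+1)$. Put $N=\gcd(n_1+1,\dots,n_r+1)$, so that $\Gamma_L=\Z(N,N)$. On a factor $\CP^m$, the function $H=\sum_jj|z_j|^2/\|z\|^2$ restricts to a self-indexing Morse function on $\RP^m$. Its flow rotates $z_j/z_l$ at angular speed $\pi|j-l|/(m+1)$. A real point with two nonzero coordinates therefore does not return to $\RP^m$ before time $(m+1)/m$. So $L$ has range greater than one, and it realizes $g_j=j$. The points $(j,j)$ form at most $N$ classes modulo $\Gamma_L$, and Corollary~\ref{cor:count} gives $\nu(L)\le N$.

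If $N=1$, the reverse inequality holds because $L$ is real. For $N\ge2$ we use \cite[Theorem~7]{GongLS}. It states that a monotone wide Lagrangian with $N_L\ge2$ has $\nu(L)\ge l/e$ whenever a quantum product of $l$ classes in $H_{n-N_L<*<n}(L;\Z_2)$ equals $t^e[L]$, where $\deg t=-N_L$. Our $L$ is wide, and the hyperplane class $v$ of its first factor satisfies $v^{n_1+1}=t^{(n_1+1)/N}[L]$, by \cite[\S6.1]{BC09} and the K\"unneth formula. Hence $\nu(L)\ge N$.

(ii) Let $L$ have range $T$, and choose $(\rho,0)\in\Gamma_L$ with $0<\rho<T$. Then $L$ realizes $g_j=j\rho$, and $(g_j,j)\equiv(0,j)$. Since $n+1\le2(n-1)$, two windows cover these points.

Now suppose that $0<N_L<n$. By density, we may choose $(\rho',N_L)\in\Gamma_L$ with $0<\rho'<T$, and then $(\rho,0)\in\Gamma_L$ with $0<N_L\rho<\rho'$. Put $g_{iN_L+l}=i\rho'+l\rho$ for $0\le l<N_L$. All gaps lie in $(0,T)$, and $(g_{iN_L+l},iN_L+l)\equiv(0,l)$. These points lie in one window, so $\nu(L)\le1$.
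\end{proof}

\end{document}
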